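\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Hm}{H_{\mathrm{max}}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Williams' decomposition]{A short proof of Williams' decomposition for spatially dependent superprocesses}
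\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delmas and H\'enard showed that a superprocess with spatially dependent
quadratic branching, conditioned on its extinction time, is a Poissonian
immigration along a spine. We deduce this theorem from the log Laplace
equation. One Feynman-Kac identity, used twice, gives an exact formula for
the Laplace functional on the event that extinction occurs between two given
times. The density of the extinction time, the law of the spine and the
immigration are all read from that formula. The proof uses neither the
Brownian snake nor a change of measure on the superprocess, and it needs
fewer assumptions than the original one.
\end{abstract}

\maketitle

\section{Introduction}

Williams \cite{WI74} split the Brownian excursion at its maximum. When the
excursion codes a family tree, this amounts to cutting the tree along the
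ancestral line of its last survivor. Decompositions of this kind were
obtained for homogeneous branching by Serlet \cite{SE96} in the quadratic
case and by Abraham and Delmas \cite{AD09} in general. If the branching
depends on the position, the last survivor no longer moves like a typical
particle, and even the existence of a density for the extinction time
requires a proof.

Delmas and H\'enard \cite{DH} solved the problem for spatially dependent
quadratic branching. They make the quadratic coefficient constant by the
$h$-transform of Engl\"ander and Pinsky \cite{EP99}, and the linear
coefficient constant by a Girsanov theorem. They then take the Williams'
decomposition of the Brownian snake and carry it back through both
transformations.

Ren, Song and Zhang \cite{RSZ} treat general branching mechanisms without a
snake. They represent the conditioned superprocess by a martingale change of
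measure, and compute its marginals with a formula for size-biased Laplace
transforms. Their theorem takes as a hypothesis that the function $v_h$ below
has a derivative in $h$, bounded in space locally uniformly in $h$, and they
check this separately on examples. In the setting of \cite{DH}, that
hypothesis is supplied by \cite[Lemma 4.9]{DH}, whose proof uses the snake.

Our purpose is to prove the theorem of Delmas and H\'enard, differentiability
included, by one short computation.

\medskip

Consider a superprocess $X$ on a Polish space $E$, with canonical measures
$(\N_x, x\in E)$ and branching mechanism
$\psi(x,\lambda)=\beta(x)\lambda+\alpha(x)\lambda^2$. Its spatial motion $Y$
has laws $\rP_x$, generator $\mL$ and natural filtration $(\D_t)$. The
framework is that of \cite{DH} and is recalled in Section \ref{sec:not}. We
write $\Hm=\inf\{t>0;\ X_t=0\}$ and $v_h(x)=\N_x[X_h\neq0]$.

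\begin{theo*}[Williams' decomposition under $\N_x$]
Suppose that $1/\alpha$ is in the domain of $\mL$, and let $x\in E$.
\begin{itemize}
\item[(i)] The function $h\mapsto v_h(x)=\N_x[\Hm>h]$ is finite and of class
$\C^1$ on $(0,\infty)$, with $\partial_hv_h(x)<0$.
\item[(ii)] For every $h>0$, there is a probability measure $\rP^{(h)}_x$ on
$\D_h$ such that, for $0\le t<h$:
\begin{equation}\label{eq:spine}
\frac{d\rP^{(h)}_{x\,|\D_t}}{d\rP_{x\,|\D_t}}
=\frac{\partial_hv_{h-t}(Y_t)}{\partial_hv_h(x)}\,
\exp\Big(-\int_0^t\partial_\lambda\psi\big(Y_s,v_{h-s}(Y_s)\big)\,ds\Big).
\end{equation}
\item[(iii)] Let $Y$ have law $\rP^{(h)}_x$. Given $Y$, let
$\sum_{j}\delta_{(s_j,X^j)}$ be a Poisson point measure with intensity
\begin{equation}\label{eq:intensity}
2\,\ind_{[0,h)}(s)\,\alpha(Y_s)\,ds\ \ind_{\{\Hm(X)<h-s\}}\,\N_{Y_s}[dX],
\end{equation}
and put $X^{(h)}_t=\sum_{j;\,s_j<t}X^j_{t-s_j}$ for $t\ge0$. Then $X^{(h)}$
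has the law of $X$ under $\N_x$ given $\{\Hm=h\}$. That is, with $\bE_x$ the
expectation for this construction,
\begin{equation}\label{eq:disint}
\N_x\big[F(\Hm,X);\,\Hm<\infty\big]
=-\int_0^\infty\partial_hv_h(x)\,\bE_x\big[F(h,X^{(h)})\big]\,dh
\end{equation}
for every $F\ge0$ measurable with respect to the first variable and the
coordinates of the path.
\end{itemize}
\end{theo*}

This is the first theorem stated in \cite{DH}, in the precise form of
Corollary 4.13 there, together with the properties of $v$ and $\rP^{(h)}_x$
on which its statement rests. Our only assumption is their $(H2)$. We do not
need their regularity assumption $(H3)$ on $\beta-\alpha\mL(1/\alpha)$. Their
extinction assumption $(H1)$ says that $\N_x[\Hm=\infty]=0$, so it only
serves to remove the restriction $\Hm<\infty$ from \eqref{eq:disint}.

The idea is the following. For a Laplace functional $\ee^{-I}$ of $X$, the
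quantity $\N_x[\ee^{-I};\,h<\Hm\le k]$ is the difference of two solutions of
the same log Laplace equation, one exploding at time $h$ and the other at
time $k$. A difference of solutions satisfies a linear equation, so it has a
Feynman-Kac representation. The potential in this representation is
$1/(h-s)+1/(k-s)$ up to a bounded term. Integrating this explicit part
produces the factor $(k-h)/hk$, and it remains to divide by $k-h$.

\begin{rem}
Several ingredients are borrowed. Linearizing the difference of two solutions
is classical, see for instance \cite[Chapter 2]{LI11} for the Feynman-Kac
formula in this context. So is the comparison of an exploding solution with
the solution of an ordinary differential equation, see for instance
\cite{ASV}. The weight $1/\alpha$ comes from \cite{DH}, and our formula
\eqref{eq:Z} is a variant of the one in \cite[Lemma 4.9]{DH}. The function
$u^h$ below, and the Poisson computation \eqref{eq:campbell}, appear in
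\cite{RSZ}. What we have not seen elsewhere is the identity of Proposition
\ref{prop:key}, and its use to obtain the three parts of the theorem at once.
\end{rem}

\begin{rem}
The snake version of the decomposition, which \cite{DH} proves on the way to
the theorem above, and the limit theorems as $h\to\infty$, which \cite{DH}
deduces afterwards, are neither used nor reproved here. Our argument relies
on $\psi$ being quadratic, so it does not cover the general mechanisms of
\cite{RSZ}.
\end{rem}

\textbf{Outline}. Section \ref{sec:not} recalls the definition of $X$ and of
$\N_x$, which is all we take from the theory of superprocesses. Section
\ref{sec:LL} establishes the exact formula, Proposition \ref{prop:key}. The
theorem is proved in Section \ref{sec:W}. In Section \ref{sec:appl} we pass
to a finite initial measure and interpret the spine as an ancestral lineage.

\section{Notations and definitions}\label{sec:not}

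Let $E$ be a Polish space. We write $b\Ec^+$ for the bounded non-negative
Borel functions on $E$, $\C_b$ for the bounded continuous ones, $\|\cdot\|$
for the supremum norm and $\M_f(E)$ for the finite measures. The data are the
following.

\begin{itemize}
\item The spatial motion $(Y,\rP_x)$ is a Borel strong Markov process on the
space of c\`adl\`ag paths in $E$. Its semigroup preserves $\C_b$, and it is
a.s.\ continuous at each fixed time. We set $\D_t=\sigma(Y_s,s\le t)$, and
write $\rE_{s,x}$ for the expectation when $Y$ starts from $x$ at time $s$. A
function $f\in\C_b$ is in the domain $\D(\mL)$ if there is $\mL f\in\C_b$
such that $f(Y_t)-\int_0^t\mL f(Y_r)\,dr$ is a martingale under every
$\rP_x$.
\item The branching mechanism is
$\psi(x,\lambda)=\beta(x)\lambda+\alpha(x)\lambda^2$, where
$\alpha,\beta\in\C_b$ and $\inf\alpha>0$.
\end{itemize}

Let $X$ be the coordinate process on the space $\Omega$ of continuous paths
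in $\M_f(E)$. The Borel $\sigma$-field of $\Omega$ is generated by the
coordinates. The next standard result defines the objects in the theorem. See
\cite[Theorems II.5.11 and II.7.3]{PE02} and \cite[Chapters 5 and 8]{LI11}.

\begin{theo}\label{theo:def}
\begin{itemize}
\item[(a)] For $f\in b\Ec^+$, the equation
\begin{equation}\label{eq:LL}
V_tf(x)+\rE_x\Big[\int_0^t\psi\big(Y_r,V_{t-r}f(Y_r)\big)\,dr\Big]
=\rE_x[f(Y_t)]
\end{equation}
has a unique Borel solution which is bounded on each $[0,T]\times E$, and
this solution is non-negative. There are laws $(\P_\nu,\nu\in\M_f(E))$ on
$\Omega$ under which $X$ is a Markov process with
$\E_\nu[\ee^{-X_t(f)}]=\ee^{-\nu(V_tf)}$.
\item[(b)] There is a measurable family $(\N_x,x\in E)$ of $\sigma$-finite
measures on $\Omega$, carried by the paths with $X_0=0$, $\Hm>0$ and $X_t=0$
for $t\ge\Hm$, with the following property. The sum of the atoms of a Poisson
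point measure with intensity $\int\nu(dx)\,\N_x$ is distributed, at positive
times, as $X$ under $\P_\nu$.
\end{itemize}
\end{theo}

In particular $\{X_t=0\}=\{\Hm\le t\}$ for $t>0$, $\N_x$-a.e., so that
$v_t(x)=\N_x[\Hm>t]$. From now on we assume:

\medskip
\noindent $(H)$ \textbf{The function $g=1/\alpha$ is in $\D(\mL)$.}

\section{The log Laplace equation near the extinction time}\label{sec:LL}

\subsection{A Feynman-Kac formula}

A \emph{source} is a signed measure of the form $A(dr)=a_r(Y_r)\,\mu(dr)$,
with $a$ a bounded Borel function and $\mu$ a finite measure on $(0,\infty)$.
A bounded Borel function $u$ on $[0,h]\times E$ is a \emph{solution on
$[0,h]$ with source $A$} if, for all $s\in[0,h]$ and $x\in E$:
\begin{equation}\label{eq:sol}
u_s(x)+\rE_{s,x}\Big[\int_s^h\psi\big(Y_r,u_r(Y_r)\big)\,dr\Big]
=\rE_{s,x}\big[u_h(Y_h)+A((s,h])\big].
\end{equation}
By the Markov property of $Y$, it is then a solution with the same source on
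$[0,h']$ for every $h'\le h$.

\begin{lem}\label{lem:FK}
Let $u$ and $\bar u$ be solutions on $[0,h]$ with sources $A$ and $\bar A$.
Then
\[
(u_s-\bar u_s)(x)=\rE_{s,x}\Big[K_{s,h}\,(u_h-\bar u_h)(Y_h)
+\int_{(s,h]}K_{s,r}\,(A-\bar A)(dr)\Big],
\]
where
$K_{s,r}=\exp\big(-\int_s^r(\beta+\alpha u_q+\alpha\bar u_q)(Y_q)\,dq\big)$.
\end{lem}

\begin{proof}
Put $w=u-\bar u$, $B=A-\bar A$ and
$c_r=(\beta+\alpha u_r+\alpha\bar u_r)(Y_r)$. The difference of the two
$\psi$ terms at time $r$ is $c_rw_r(Y_r)$. Hence, by \eqref{eq:sol} and the
Markov property, the process
\[
G_r=w_h(Y_h)+B((r,h])-\int_r^hc_q\,w_q(Y_q)\,dq,\qquad s\le r\le h,
\]
satisfies $\rE_{s,x}[G_r\,|\,\D_r]=w_r(Y_r)$. It has finite variation, and a
pathwise integration by parts gives
\[
K_{s,h}G_h-G_s=-\int_{(s,h]}K_{s,r}\,B(dr)
+\int_s^hK_{s,r}\,c_r\,\big(w_r(Y_r)-G_r\big)\,dr.
\]
All terms are bounded and $K_{s,r}c_r$ is $\D_r$-measurable, so the last
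integral has mean zero. Take expectations.
\end{proof}

\subsection{The rate of explosion}

Fix $n\ge0$, times $0<t_1<\dots<t_n$ and functions
$f_1,\dots,f_n\in b\Ec^+$. For $0\le s<h$, set
\begin{gather*}
I_s(X)=\sum_{t_i>s}X_{t_i-s}(f_i),\qquad
u^h_s(x)=\N_x\big[1-\ee^{-I_s}\ind_{\{\Hm\le h-s\}}\big],\\
R^h_s=\alpha\,u^h_s-\frac1{h-s}\cdot
\end{gather*}
For $n=0$ these functions reduce to $u^h_s=v_{h-s}$ and $R^h_s=\rho_{h-s}$,
where
\[
\rho_t=\alpha\,v_t-\frac1t\cdot
\]

We approach $u^h$ by bounded solutions. For $\eps>0$, let
$u^{h,\eps}_h=g/\eps$ and, for $s<h$:
\begin{gather*}
u^{h,\eps}_s(x)=\N_x\Big[1-\exp\Big(-\sum_{s<t_i\le h}X_{t_i-s}(f_i)
-\frac{X_{h-s}(g)}\eps\Big)\Big],\\
R^{h,\eps}_s=\alpha\,u^{h,\eps}_s-\frac1{h-s+\eps}\cdot
\end{gather*}
Since $g>0$, monotone convergence gives $u^{h,\eps}_s\uparrow u^h_s$ as
$\eps\downarrow0$. Moreover, $u^{h,\eps}$ is a solution on $[0,h]$ with
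source
\[
A=\sum_if_i(Y_{t_i})\,\delta_{t_i}.
\]
This is the usual equation for finite dimensional marginals,
\cite[Proposition 5.14]{LI11}. Indeed, by Theorem \ref{theo:def}(b), the
exponential above has expectation $\exp(-\nu(u^{h,\eps}_s))$ under $\P_\nu$.
If $t$ is the first of the times $t_1,\dots,t_n,h$ which is larger than $s$,
the Markov property of $X$ gives
$u^{h,\eps}_s=V_{t-s}(u^{h,\eps}_t+\sum_{t_i=t}f_i)$. Then \eqref{eq:sol}
follows from \eqref{eq:LL} by backward induction.

\begin{lem}\label{lem:bound}
Let $C=\|\alpha\|\,\big(\sum_i\|f_i\|+\|\beta g-\mL g\|\big)$. For $0\le s<h$
and $\eps>0$, we have $\|R^{h,\eps}_s\|\le C\ee^{h\|\beta\|}$, and therefore
$\|R^h_s\|\le C\ee^{h\|\beta\|}$.
\end{lem}

\begin{proof}
Put $\theta_s=1/(h-s+\eps)$ and $\bar u_s=\theta_sg$. As $\theta'=\theta^2$,
assumption $(H)$ and the product rule applied to
$r\mapsto\theta_r\,\rE_{s,x}[g(Y_r)]$ give
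\[
\rE_{s,x}[\bar u_h(Y_h)]-\bar u_s(x)
=\rE_{s,x}\Big[\int_s^h(\theta_r^2\,g+\theta_r\,\mL g)(Y_r)\,dr\Big].
\]
On the other hand $\psi(\cdot,\bar u_r)=\theta_r^2\,g+\theta_r\,\beta g$.
Thus $\bar u$ is a solution on $[0,h]$ with source
$\bar A(dr)=\theta_r\,(\beta g-\mL g)(Y_r)\,\ind_{(0,h]}(r)\,dr$.

Apply Lemma \ref{lem:FK} to $u^{h,\eps}$ and $\bar u$, which agree at time
$h$. Since $u^{h,\eps}\ge0$ and $\alpha\bar u_q=\theta_q$, we have
\[
K_{s,r}\le\ee^{h\|\beta\|}\,\ee^{-\int_s^r\theta_q\,dq}
=\ee^{h\|\beta\|}\,\frac{\theta_s}{\theta_r}\le\ee^{h\|\beta\|}.
\]
The factor $1/\theta_r$ cancels the large factor in $\bar A$, so that
\[
\|u^{h,\eps}_s-\bar u_s\|\le\ee^{h\|\beta\|}
\Big(\sum_i\|f_i\|+(h-s)\,\theta_s\,\|\beta g-\mL g\|\Big).
\]
Finally $(h-s)\theta_s\le1$ and $R^{h,\eps}_s=\alpha(u^{h,\eps}_s-\bar u_s)$.
\end{proof}

In particular, $u^h_s$ and $v_t$ are bounded functions on $E$.

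\subsection{Extinction between two given times}

For $0<h\le k$, set
\[
\Phi_x(h,k)=\frac1{hk}\,\rE_x\Big[g(Y_h)\,
\exp\Big(-\int_0^h(\beta+R^h_s+R^k_s)(Y_s)\,ds\Big)\Big].
\]
By Lemma \ref{lem:bound}, $\Phi_x$ is locally bounded, uniformly in $x$.

\begin{prop}\label{prop:key}
For $0<h<k$, we have
\begin{equation}\label{eq:key}
\N_x\big[\ee^{-I_0};\,h<\Hm\le k\big]=u^h_0(x)-u^k_0(x)=(k-h)\,\Phi_x(h,k).
\end{equation}
The function $h\mapsto u^h_0(x)$ is of class $\C^1$ on $(0,\infty)$, with
derivative $-\Phi_x(h,h)$.
\end{prop}

\begin{proof}
The first equality follows from the definition of $u^h$. For the second one,
apply Lemma \ref{lem:FK} to $u^{h,\eps}$ and $u^{k,\eps}$, which are
solutions on $[0,h]$ with the same source. Integrating $1/(h-s+\eps)$ and
$1/(k-s+\eps)$ over $[0,h]$, we find
\[
K_{0,h}=\frac\eps{h+\eps}\ \frac{k-h+\eps}{k+\eps}\
\ee^{-\int_0^h(\beta+R^{h,\eps}_s+R^{k,\eps}_s)(Y_s)\,ds}.
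\]
As $u^{h,\eps}_h=g/\eps$, this gives
\begin{multline*}
u^{h,\eps}_0(x)-u^{k,\eps}_0(x)\\
=\frac{k-h+\eps}{(h+\eps)(k+\eps)}\,
\rE_x\Big[\big(g-\eps\,u^{k,\eps}_h\big)(Y_h)\,
\ee^{-\int_0^h(\beta+R^{h,\eps}_s+R^{k,\eps}_s)(Y_s)\,ds}\Big].
\end{multline*}
Let $\eps\downarrow0$. We have $0\le u^{k,\eps}_h\le\|u^k_h\|<\infty$, so
Lemma \ref{lem:bound} and bounded convergence yield \eqref{eq:key}.

It remains to see that $\Phi_x$ is continuous on $\{0<h\le k\}$. The case
$n=0$ of \eqref{eq:key} shows that $h\mapsto v_h(y)$ is continuous for every
$y$. Since $0\le u^h_s-u^k_s\le v_{h-s}-v_{k-s}$ for $s<h<k$, the function
$h\mapsto R^h_s(y)$ is continuous on $(s,\infty)$. As $Y$ is a.s.\ continuous
at each fixed time, bounded convergence concludes the proof.
\end{proof}

\section{Williams' decomposition}\label{sec:W}

We now read the theorem from Proposition \ref{prop:key}. The case $n=0$ gives
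parts (i) and (ii), and the general case gives part (iii).

\subsection{The extinction time and the spine}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
For $n=0$, Proposition \ref{prop:key} says that $h\mapsto v_h(x)$ is of class
$\C^1$ and that
\begin{equation}\label{eq:Z}
-\partial_hv_h(x)=\rE_x[Z_h],\quad\text{where}\quad
Z_h=\frac{g(Y_h)}{h^2}\,\ee^{-\int_0^h(\beta+2\rho_{h-s})(Y_s)\,ds}.
\end{equation}
By Lemma \ref{lem:bound}, $Z_h$ lies between two positive constants. This
proves (i).

Let $\rP^{(h)}_x$ be the probability measure on $\D_h$ with density
$Z_h/\rE_x[Z_h]$ with respect to $\rP_x$. For $t<h$, the Markov property
gives
\begin{align*}
\rE_x[Z_h\,|\,\D_t]
&=\frac{(h-t)^2}{h^2}\,\ee^{-\int_0^t(\beta+2\rho_{h-s})(Y_s)\,ds}\
\rE_{Y_t}[Z_{h-t}]\\
&=-\partial_hv_{h-t}(Y_t)\,\ee^{-\int_0^t(\beta+2\alpha v_{h-s})(Y_s)\,ds},
\end{align*}
where we used \eqref{eq:Z} and $(h-t)^2/h^2=\exp(-2\int_0^tds/(h-s))$. Since
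$\partial_\lambda\psi=\beta+2\alpha\lambda$, this is \eqref{eq:spine}.
\end{proof}

\subsection{The immigration}

\begin{proof}[Proof of \textup{(iii)}]
By construction, $I_0(X^{(h)})=\sum_jI_{s_j}(X^j)$. By (i), $\Hm$ has no atom
in $(0,\infty)$ under $\N_y$, so that
\[
\alpha(y)\,\N_y\big[(1-\ee^{-I_s})\ind_{\{\Hm<h-s\}}\big]
=\alpha(y)\,(u^h_s-v_{h-s})(y)=(R^h_s-\rho_{h-s})(y).
\]
The exponential formula for the Poisson point measure with intensity
\eqref{eq:intensity} therefore reads
\begin{equation}\label{eq:campbell}
\bE_x\big[\ee^{-I_0(X^{(h)})}\,\big|\,Y\big]
=\ee^{-2\int_0^h(R^h_s-\rho_{h-s})(Y_s)\,ds}.
\end{equation}
The exponent is finite, so $I_0(X^{(h)})<\infty$ a.s. In particular each
$X^{(h)}_t$ is a.s.\ a finite measure. Multiply the right hand side of
\eqref{eq:campbell} by $Z_h$ and integrate with respect to $\rP_x$. The terms
in $\rho$ cancel, and we obtain
\begin{equation}\label{eq:final}
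-\partial_hv_h(x)\ \bE_x\big[\ee^{-I_0(X^{(h)})}\big]=\Phi_x(h,h).
\end{equation}
By Proposition \ref{prop:key}, it follows that for $0<a<b<\infty$:
\[
\N_x\big[\ee^{-I_0(X)};\,a<\Hm\le b\big]
=-\int_a^b\partial_hv_h(x)\,\bE_x\big[\ee^{-I_0(X^{(h)})}\big]\,dh.
\]
As $n$, the $t_i$ and the $f_i$ vary, the functions $\ee^{-I_0}$ form a
multiplicative class which contains $1$ and generates $\sigma(X_t,t>0)$. Both
processes vanish at time $0$. The monotone class theorem now gives the
measurability in $h$ of the law of $X^{(h)}$, and then \eqref{eq:disint}.
\end{proof}

\begin{rem}
A disintegration determines the conditional law only for almost every $h$,
but the proof identifies it for every $h>0$. Indeed, by \eqref{eq:key} and
\eqref{eq:final}:
\[
\lim_{k\downarrow h}\N_x\big[\ee^{-I_0(X)}\,\big|\,h<\Hm\le k\big]
=\bE_x\big[\ee^{-I_0(X^{(h)})}\big].
\]
\end{rem}

\section{Some applications}\label{sec:appl}

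\subsection{The decomposition under $\P_\nu$}

The same formula gives \cite[Corollary 4.14]{DH}.

\begin{cor}
Let $\nu\in\M_f(E)$ be non-zero and $h>0$. Then
$\P_\nu(\Hm\le h)=\ee^{-\nu(v_h)}$. Under $\P_\nu$ and given $\{\Hm=h\}$, the
process $X$ is distributed at positive times as $X'+X^{(h)}$, where the two
terms are independent, $X'$ has law $\P_\nu(\,\cdot\,|\,\Hm<h)$, and
$X^{(h)}$ is built from a random starting point with law
$\partial_hv_h(x)\,\nu(dx)/\nu(\partial_hv_h)$.
\end{cor}

\begin{proof}
Theorem \ref{theo:def}(b) gives
$\E_\nu[\ee^{-I_0};\,\Hm\le h]=\ee^{-\nu(u^h_0)}$. Since $\Phi_x$ is locally
bounded uniformly in $x$, we may differentiate under $\nu$. By Proposition
\ref{prop:key} and \eqref{eq:final}:
\begin{multline*}
\partial_h\,\E_\nu\big[\ee^{-I_0};\,\Hm\le h\big]\\
=\E_\nu\big[\ee^{-I_0};\,\Hm\le h\big]
\int_E\nu(dx)\,\big(-\partial_hv_h(x)\big)\,
\bE_x\big[\ee^{-I_0(X^{(h)})}\big].
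\end{multline*}
For $n=0$ this is the density of $\Hm$. Dividing by this density, we get the
Laplace functional of $X'+X^{(h)}$.
\end{proof}

\subsection{The spine as an ancestral lineage}

The genealogical meaning of the spine can be recovered by applying the
theorem to another motion. Suppose that $x\mapsto\rP_x$ is weakly continuous.
The path process $\hat Y_t=(t,Y_{\cdot\wedge t})$ then fits the framework of
Section \ref{sec:not}. The superprocess with motion $\hat Y$, and with
$\alpha$ and $\beta$ evaluated at the endpoint of the path, is the historical
process, which records the ancestral line of each individual; see
\cite[Sections II.2 and II.8]{PE02}. The endpoint of $\hat Y$ moves as $Y$.
Hence $(H)$ is inherited and, by uniqueness in \eqref{eq:LL}, the function
$v$ is unchanged. The theorem thus decomposes the historical process along
the spine $\hat Y$, with $Y$ distributed as $\rP^{(h)}_x$.

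An excursion grafted at time $s$ consists of paths which agree with $Y$ on
$[0,s)$. Fix $r<h$. Among the excursions grafted before time $r$, the number
still alive at time $(r+h)/2$ has mean at most
$2r\|\alpha\|\,\|v_{(h-r)/2}\|<\infty$, and each of them dies strictly before
$h$. So, from some time strictly before $h$ onwards, the ancestral lines of
the whole population agree with $Y$ on $[0,r)$. In this sense $Y$ is the
ancestral lineage of the last individual alive.

\begin{thebibliography}{9}

\bibitem{AD09}
R.~Abraham and J.-F. Delmas.
Williams' decomposition of the L\'evy continuum random tree and simultaneous
extinction probability for populations with neutral mutations.
\emph{Stochastic Process. Appl.}, 119:1124--1143, 2009.

\bibitem{ASV}
W.~Al Sayed and L.~V\'eron.
Solutions of some nonlinear parabolic equations with initial blow-up.
arXiv:0809.1805, 2008.

\bibitem{DH}
J.-F. Delmas and O.~H\'enard.
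A Williams decomposition for spatially dependent super-processes.
\emph{Electron. J. Probab.}, 18(37):1--43, 2013.
Statements are numbered here as in the June 2011 version, arXiv:1106.3710.

\bibitem{EP99}
J.~Engl\"ander and R.~G. Pinsky.
On the construction and support properties of measure-valued diffusions on
$D\subseteq\R^d$ with spatially dependent branching.
\emph{Ann. Probab.}, 27:684--730, 1999.

\bibitem{LI11}
Z.~Li.
\emph{Measure-Valued Branching Markov Processes}.
Springer, first edition, 2011.

\bibitem{PE02}
E.~Perkins.
Dawson-Watanabe superprocesses and measure-valued diffusions.
In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)},
Lecture Notes in Math. 1781. Springer, 2002.

\bibitem{RSZ}
Y.-X. Ren, R.~Song and R.~Zhang.
Williams decomposition for superprocesses.
\emph{Electron. J. Probab.}, 23, 2018. arXiv:1609.03265.

\bibitem{SE96}
L.~Serlet.
The occupation measure of super-Brownian motion conditioned to nonextinction.
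\emph{J. Theoret. Probab.}, 9:561--578, 1996.

\bibitem{WI74}
D.~Williams.
Path decomposition and continuity of local time for one-dimensional
diffusions, I.
\emph{Proc. London Math. Soc. (3)}, 28:738--768, 1974.

\end{thebibliography}

\end{document}
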